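\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sbb}{\mathbb{S}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\length}{length}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\title[Topological invariance of the Milnor fibration]{Topological invariance of the Milnor fibration of non-isolated hypersurface singularities}
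\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32S55, 32S50; Secondary 57R52, 57R80}
\keywords{Milnor fibration, non-isolated singularities, topological invariants, proper $h$-cobordism, concordance}

\begin{document}

\begin{abstract}
We prove that the embedded topological type of an irreducible complex hypersurface germ of dimension at least three determines its Milnor fibration up to diffeomorphism. Nothing is assumed about the singular locus or the fundamental group. The same holds for reducible germs whose Milnor fiber has non-zero Euler characteristic. For these germs, this proves a conjecture of Gim\'enez Conejero and Pint\'er for the open Milnor fiber, in the smooth category and together with the monodromy. For the compact fiber only a Whitehead torsion remains. It vanishes, for instance, for normal hypersurfaces and for images of finitely determined map germs. The proof rests on Siebenmann's proper $h$-cobordism theorem and Hudson's theorem on concordances.
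\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary of the result}
In this paper we show that a homeomorphism between the zero sets of two holomorphic germs is enough to identify their Milnor fibrations as smooth fiber bundles. Let $f:(\C^{n+1},0)\to(\C,0)$ be a reduced germ. Let $V_f$ be its zero set and $K_f$ its link in a small sphere $\Sbb$. The Milnor fibration is
\[
\phi_f=f/|f|:\Sbb\setminus K_f\to\Sbb^1 .
\]
Its fiber, the \emph{open Milnor fiber}, is diffeomorphic to the interior of the \emph{compact Milnor fiber} $F_f\cong f^{-1}(\delta)\cap B_\epsilon$. Gim\'enez Conejero and Pint\'er conjectured that the homeomorphism type of the Milnor fiber depends only on the embedded topological type of $V_f$ \cite[Conjecture 1.3]{GCP}.

\begin{theorem}[see Theorem \ref{thm:main}]\label{th:main}
Let $n\geq3$ and let $f,g:(\C^{n+1},0)\to(\C,0)$ be reduced germs with ambient-homeomorphic zero sets. Assume that $V_f$ is irreducible or that $\chi(F_f)\neq0$. Then there is a diffeomorphism
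\[
\Psi:\Sbb\setminus K_f\to\Sbb\setminus K_g\qquad\text{with}\qquad \phi_g\circ\Psi=\phi_f\quad\text{or}\quad\phi_g\circ\Psi=\overline{\phi_f}.
\]
On every compact subset, $\Psi$ agrees with a diffeomorphism of the whole sphere. In particular, the open Milnor fibers of $f$ and $g$ are diffeomorphic.
\end{theorem}

The singular locus may have any dimension and the Milnor fiber need not be simply connected. Even for general reducible germs the link complements are diffeomorphic (Proposition \ref{pr:complement}). For the compact fiber, regarded as a submanifold of the sphere, we obtain the following.

\begin{theorem}[see Theorem \ref{thm:compact}]\label{th:compact}
In the situation of Theorem \ref{th:main}, $F_g$ is obtained from $F_f$ by attaching an $h$-cobordism to the boundary. If the Whitehead group of $\pi_1(F_f)$ vanishes, a diffeomorphism of $\Sbb$ carries $F_f$ onto $F_g$.
\end{theorem}

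\begin{corollary}[see Corollary \ref{cor:nc}]\label{co:nc}
Let $n\geq3$ and let $V_f$ be irreducible with at most normal crossings in codimension one. For example, $V_f$ may be normal, or the image of a finitely determined germ $(\C^n,0)\to(\C^{n+1},0)$. Then the embedded topological type of $V_f$ determines, up to diffeomorphism, the compact Milnor fiber and the fibered link $\partial F_f\subset\Sbb$.
\end{corollary}

These results do not settle the conjecture in all cases. We leave out three: surfaces, compact fibers with non-zero Whitehead group, and the special reducible germs of Definition \ref{def:separable}. For surfaces we do obtain the conclusion of Corollary \ref{co:nc} after one suspension (Corollary \ref{cor:suspension}).

Every step of the proof would meet a $K$-theoretic obstruction on a compact manifold with arbitrary fundamental group. We avoid these obstructions by working with open manifolds. The Milnor fiber is Stein, so for $n\geq3$ both it and the link complement have a spine of codimension at least three. Near such a spine every concordance can be straightened. What happens away from the spine can then be pushed to infinity, that is, into the link. This gives a uniqueness theorem for fibrations over the circle (Theorem \ref{thm:unique}), which is the central point of the paper.

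\subsection{The context of the result}
For isolated singularities the invariance of the Milnor fiber is classical. It follows from the work of King \cite{Kin}, Perron \cite{Per} and Saeki \cite{Sae}. In that case the link is a manifold with a tubular neighborhood, and the Milnor fiber is $(n-1)$-connected.

Both properties fail for non-isolated singularities. The general result available there goes back to L\^e \cite{Le73} and concerns only the homotopy type of the fiber. Statements on the diffeomorphism type are known along families. The model is the theorem of L\^e and Ramanujam \cite{LR}, which Massey extended to families with constant L\^e numbers, under a bound on the dimension of the critical locus \cite{Mas}. These theorems need a deformation joining the two germs, and an ambient homeomorphism does not provide one. According to the recent preprint \cite{OAI}, such a homeomorphism need not even preserve the multiplicity.

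For images of finitely determined germs $(\C^2,0)\to(\C^3,0)$, Pint\'er and Terpai proved the topological invariance of the boundary of the Milnor fiber \cite{PT}. Gim\'enez Conejero and Pint\'er proved that of its signature \cite{GCP}, and this led them to their conjecture. Both proofs use explicit formulas. Our argument compares the fibrations directly, so in higher dimensions it covers all their invariants at once.

Several ideas are borrowed from earlier work. Nested Milnor balls and $h$-cobordisms are used in \cite{Le73,LR,Kin}. The study of fibrations over the circle through cobordisms in the infinite cyclic cover comes from Browder--Levine \cite{BL} and Farrell \cite{Far}. The infinite repetition in Lemma \ref{le:periodic} is in the spirit of Mazur \cite{Maz}. The zeta function in Section \ref{ss:signs} is Sabbah's \cite{Sab}.

\subsection{Structure of the article}
Section \ref{s:prel} collects what we need on Milnor fibrations and on high-dimensional manifolds. In Section \ref{s:constr} we construct a diffeomorphism of the link complements and show how to make it fiber-preserving. Section \ref{s:main} contains the main theorem and its consequences. Section \ref{s:ex} illustrates the hypotheses.

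\section{Preliminaries}\label{s:prel}

Manifolds and embeddings are smooth unless we say otherwise, and $I=[0,1]$. An \emph{isotopy} of diffeomorphisms is a smooth family of diffeomorphisms parametrized by $I$. We do not require it to have compact support.

\subsection{The Milnor fibration}
Let $f:(\C^{n+1},0)\to(\C,0)$ be reduced, with $n\geq1$. We write $B_\epsilon$ for the closed ball of radius $\epsilon$, and we identify its boundary $\Sbb_\epsilon$ with the unit sphere $\Sbb$ by rescaling. For $0<\delta\ll\epsilon\ll1$ put
\[
E_f=\Sbb_\epsilon\setminus V_f,\qquad N_f=\{z\in\Sbb_\epsilon:|f(z)|\geq\delta\},\qquad M_f=\phi_f^{-1}(1),\qquad F_f=M_f\cap N_f .
\]
The following facts are classical.

\begin{theorem}\label{th:milnor}
For $0<\delta\ll\epsilon\ll1$ the following hold.
\begin{enumerate}[label=(\roman*)]
\item\label{it:cone} There is a homeomorphism $\Sbb_\epsilon\times(0,\epsilon]\to B_\epsilon\setminus\{0\}$ that takes $\Sbb_\epsilon\times\{r\}$ onto $\Sbb_r$ and $K_f\times(0,\epsilon]$ onto $(V_f\cap B_\epsilon)\setminus\{0\}$ \cite{BV}.
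\item\label{it:bundle} The map $\phi_f:N_f\to\Sbb^1$ is a smooth bundle, and its fiber $F_f$ is diffeomorphic to $f^{-1}(\delta)\cap B_\epsilon$ \cite{Mil68,Le77}.
\item\label{it:collar} The restriction $f|_{\Sbb_\epsilon}$ is a proper submersion over $\{0<|t|<2\delta\}$ \cite{HL,Le77}.
\item\label{it:stein} The manifold $F_f$ is connected \cite{KM}. It has a handle decomposition with handles of index at most $n$ \cite{AF,Mil68}.
\end{enumerate}
\end{theorem}

We call the images of the intervals $\{x\}\times(0,\epsilon]$ in \ref{it:cone} the \emph{cone lines} of $f$. Up to isotopy in $\Sbb$, the pair $(N_f,\phi_f)$ does not depend on $\epsilon$ and $\delta$. Hence we may choose the radii as convenient.

\subsection{Thin manifolds}
We isolate the property of Milnor fibers on which everything depends.

\begin{definition}
A compact connected $q$-manifold $Q$ is \emph{thin} if it has a handle decomposition with handles of index at most $q-3$. In that case we call
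\[
M=Q\cup\big(\partial Q\times[0,\infty)\big)
\]
a \emph{thin open manifold} with \emph{core} $Q$. An \emph{expanding flow} on $M$ is the flow $\lambda_t$ of a vector field that equals $\partial/\partial s$ on the collar, where $s$ is the coordinate of $[0,\infty)$.
\end{definition}

An expanding flow is defined for all $t\in\R$. For $t>0$ it satisfies $\lambda_t(Q)=Q\cup(\partial Q\times[0,t])$ and $\lambda_{-t}(Q)\subset\mathring Q$. Each $\lambda_t(Q)$ is again a core.

The dual handle decomposition builds $Q$ from $\partial Q$ with handles of index at least $3$. Therefore
\begin{equation}\label{eq:pipi}
\partial Q\text{ is connected and }\pi_1(\partial Q)\to\pi_1(Q)\text{ is an isomorphism.}
\end{equation}

\begin{definition}
A \emph{thin fibration} is a smooth map $p:E\to\Sbb^1$ on a manifold $E=N\cup(\partial N\times[0,\infty))$ such that
\begin{enumerate}[label=(\roman*)]
\item $p|_N$ is a smooth bundle whose fiber $F$ is a thin compact manifold, and
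\item $p(x,s)=p(x)$ on the collar.
\end{enumerate}
\end{definition}

The fiber of $p$ is a thin open manifold with core $F$. Each $k$-handle of $F$ gives one $k$-handle and one $(k+1)$-handle of the mapping torus $N$. Since $\dim N=\dim F+1$, the total space $E$ is thin too, with core $N$. It has an expanding flow that preserves $p$, obtained by extending $\partial/\partial s$ to a vector field tangent to the fibers.

\begin{lemma}\label{le:milnorthin}
If $n\geq3$, then $\phi_f:E_f\to\Sbb^1$ is a thin fibration with core $N_f$.
\end{lemma}
\begin{proof}
We use Theorem \ref{th:milnor}. By \ref{it:collar}, the radial vector field of the punctured disc lifts to $E_f\setminus\mathring N_f$. This identifies that set with $\partial N_f\times[0,\infty)$, with $s=\log(\delta/|f|)$ and $\phi_f$ independent of $s$. The claim now follows from \ref{it:bundle} and \ref{it:stein}, because $n\leq2n-3$.
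\end{proof}

\subsection{Proper $h$-cobordisms}
A \emph{proper $h$-cobordism} is a manifold $W$ with $\partial W=M\sqcup M'$ such that the inclusions of $M$ and $M'$ are proper homotopy equivalences.

Siebenmann's proper $s$-cobordism theorem \cite{Sie} (see also \cite{FW}) says that, if $\dim W\geq6$, the only obstruction to a product structure lies in a group $\mathcal S(M)$ of infinite simple homotopy types. He also computes this group. For $M=Q\cup(\partial Q\times[0,\infty))$, with $Q$ compact and both $Q$ and $\partial Q$ connected, there is an exact sequence
\[
\Wh(\pi_1\partial Q)\to\Wh(\pi_1Q)\to\mathcal S(M)\to\widetilde K_0(\Z[\pi_1\partial Q])\to\widetilde K_0(\Z[\pi_1Q]).
\]
By \eqref{eq:pipi}, $\mathcal S(M)=0$ whenever $M$ is thin. Thus we have the following case of his theorem.

\begin{theorem}[Siebenmann]\label{th:siebenmann}
Let $(W;M,M')$ be a proper $h$-cobordism with $\dim W\geq6$, where $M$ is a thin open manifold. Then there is a diffeomorphism $M\times I\to W$ that is the identity on $M\times\{0\}$.
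\end{theorem}

We recognize proper $h$-cobordisms by the next observation.

\begin{lemma}\label{le:retract}
Let $W$ be a closed subset of $M\times I$ that contains $M\times\{0\}$. If there is a proper retraction $\rho:M\times I\to W$, then $M\times\{0\}\hookrightarrow W$ is a proper homotopy equivalence.
\end{lemma}
\begin{proof}
The map $((x,s),t)\mapsto\rho(x,(1-t)s)$ is a proper deformation retraction of $W$ onto $M\times\{0\}$.
\end{proof}

To pass from homeomorphisms to smooth manifolds we use two consequences of the stable homeomorphism theorem.

\begin{theorem}[Kirby \cite{Kir}, cf. \cite{BG}]\label{th:kirby}
Let $m\geq5$. The closed region between a locally flat $(m+1)$-ball in the interior of the standard $(m+1)$-ball and the boundary of the latter is homeomorphic to $\Sbb^m\times I$. Every orientation-preserving homeomorphism of $\Sbb^m$ is topologically isotopic to the identity.
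\end{theorem}

\subsection{Concordances}
Let $Q$ be a compact codimension zero submanifold of a manifold $X$ without boundary. A \emph{concordance} of $Q$ in $X$ is an embedding $e:Q\times I\to X\times I$ that is the inclusion on $Q\times\{0\}$ and satisfies $e^{-1}(X\times\{i\})=Q\times\{i\}$ for $i=0,1$.

\begin{theorem}[Hudson]\label{th:hudson}
If $Q$ is thin, every concordance of $Q$ in $X$ is isotopic to the inclusion through concordances.
\end{theorem}

This is \cite[Theorem 2.1 and Addendum 2.1.2]{Hud}, in the formulation by handle dimension given in \cite[Section 2.5]{GKK}. There, concordances are required to be the inclusion near $Q\times\{0\}$. This can always be arranged by the uniqueness of collars.

\begin{lemma}\label{le:push}
Let $M$ be a thin open manifold with core $Q$.
\begin{enumerate}[label=(\roman*)]
\item\label{it:push1} A diffeomorphism of $M$ that is the identity on $Q$ is isotopic to the identity.
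\item\label{it:push2} A diffeomorphism of $M\times I$ that is the identity on $M\times\{0\}$ is isotopic to the identity relative to $M\times\{0\}$. In particular, its restriction to $M\times\{1\}$ is isotopic to the identity.
\end{enumerate}
\end{lemma}
\begin{proof}
Denote the diffeomorphism by $\theta$, and let $\lambda_t$ be an expanding flow.

In case \ref{it:push1}, the conjugate $\lambda_t\theta\lambda_{-t}$ is the identity on $\lambda_t(Q)$. Substitute $t=\tau/(1-\tau)$ for $0\leq\tau<1$, and take the identity for $\tau=1$. On each compact set this family is the identity for $\tau$ close to $1$. Hence it is a smooth isotopy.

In case \ref{it:push2}, apply Theorem \ref{th:hudson} to $\theta|_{Q\times I}$. By the isotopy extension theorem, $\theta$ is isotopic relative to $M\times\{0\}$ to a diffeomorphism that is the identity on $Q\times I$. Now conjugate by $\lambda_t\times\id$ as before.
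\end{proof}

\section{Construction of the isomorphism of fibrations}\label{s:constr}

\subsection{Outline of the construction}
\begin{notation}\label{not:h}
From now on, $f,g:(\C^{n+1},0)\to(\C,0)$ are reduced germs, and $h$ is a germ of homeomorphism of $(\C^{n+1},0)$ with $h(V_f)=V_g$. We let $O:\Sbb\to\Sbb$ be the identity if $h$ preserves the orientation, and a fixed reflection otherwise.
\end{notation}

In Section \ref{ss:complement} we turn $h$ into a diffeomorphism $E_f\to E_g$. The two Milnor fibrations then become thin fibrations of the same manifold. In Sections \ref{ss:periodic} and \ref{ss:unique} we prove that homotopic thin fibrations are isotopic. The first difficulty there is that one fibration may wind arbitrarily many times relative to the other near the link. Finally, Section \ref{ss:signs} gives conditions under which the two fibrations are homotopic.

\subsection{The complement of the link}\label{ss:complement}

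\begin{definition}
A diffeomorphism $\Psi:E_f\to E_g$ is \emph{unknotted} if $\Psi|_{N_f}$ and $O|_{N_f}$ are isotopic as embeddings in $\Sbb$.
\end{definition}

\begin{remark}\label{re:unknotted}
This property is preserved by isotopies of $\Psi$. An expanding flow shrinks every larger core into $N_f$, so the property also holds with $N_f$ replaced by a larger core. By isotopy extension, an unknotted $\Psi$ agrees on each compact subset of $E_f$ with a diffeomorphism of $\Sbb$ isotopic to $O$.
\end{remark}

\begin{proposition}\label{pr:complement}
If $n\geq3$, there is an unknotted diffeomorphism $\Psi:E_f\to E_g$ such that $\phi_g\circ\Psi$ is homotopic to $(g/|g|)\circ h|_{E_f}$.
\end{proposition}
\begin{proof}
Let $R_0$ be a Milnor radius for $g$. Let $r_0$ be a Milnor radius for $f$ such that $h$ is defined near $B_{r_0}$ and $h(B_{r_0})\subset B_{R_0}$. Choose successively $R_1$, $r_1$ and $R_2$ so that in the chain
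\[
B_{R_2}\subset h(B_{r_1})\subset B_{R_1}\subset h(B_{r_0})
\]
each ball lies in the interior of the next. We realize $E_f$ in $\Sbb_{r_1}$ and $E_g$ in $\Sbb_{R_1}$. Put $A=B_{R_1}\setminus h(\mathring B_{r_1})$.

We first check that the inclusions of $h(E_f)$ and $E_g$ in $A\setminus V_g$ are proper homotopy equivalences. Consider the compact set $Y=h(B_{r_0}\setminus\mathring B_{r_1})$, which contains $A$. The cone structure of $f$ identifies $Y\setminus V_g$ with $h(E_f)\times I$. Move each point of $Y\setminus A$ along its cone line of $g$ to $\Sbb_{R_1}$. This defines a retraction $Y\to A$ for which the preimage of $V_g$ is exactly $Y\cap V_g$. As $Y$ is compact, the restriction $Y\setminus V_g\to A\setminus V_g$ is proper. Lemma \ref{le:retract} gives the claim for $h(E_f)$. For $E_g$, use $Y=B_{R_1}\setminus\mathring B_{R_2}$ instead, and move the points of $Y\setminus A$ to $h(\Sbb_{r_1})$ along the images of the cone lines of $f$.

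Next we give $A$ a smooth structure. By the first part of Theorem \ref{th:kirby}, there is a homeomorphism $\alpha:\Sbb\times I\to A$ with $\alpha(x,0)=h(r_1x)$. The homeomorphism $x\mapsto\alpha(x,1)/R_1$ of $\Sbb$ has the same degree as $O$. By the second part of that theorem, we can modify $\alpha$ near $\Sbb\times\{1\}$ so that $\alpha(x,1)=R_1O(x)$. Let
\[
W=\alpha^{-1}(A\setminus V_g)\subset\Sbb\times I .
\]
As an open subset of $\Sbb\times I$, this is a smooth manifold. Its boundary consists of $E_f\times\{0\}$ and $O^{-1}(E_g)\times\{1\}$, with their usual smooth structures. By the previous paragraph, $W$ is a proper $h$-cobordism.

By Lemma \ref{le:milnorthin} and Theorem \ref{th:siebenmann}, there is a diffeomorphism $\Gamma:E_f\times I\to W$ that is the identity on $E_f\times\{0\}$. Write $\Gamma(x,1)=(\Gamma_1(x),1)$ and define $\Psi=O\circ\Gamma_1$. The map $(g/|g|)\circ\alpha\circ\Gamma$ is the required homotopy. Moreover, $\Gamma|_{N_f\times I}$ is a concordance of the thin manifold $N_f$ in $\Sbb$. By Theorem \ref{th:hudson}, $\Gamma_1|_{N_f}$ is isotopic to the inclusion. Hence $\Psi$ is unknotted.
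\end{proof}

\subsection{The behavior at infinity}\label{ss:periodic}
In this subsection and the next, $\Sbb^1=\R/\Z$, and $p_0,p_1:E\to\Sbb^1$ are homotopic thin fibrations. Each has its own core $N_i$, its own collar, and an expanding flow $\lambda^i_t$ that preserves $p_i$. No relation between the two collars is assumed.

Let $\widetilde E\to E$ be the infinite cyclic cover given by the common homotopy class. Let $\tilde p_0,\tilde p_1:\widetilde E\to\R$ be lifts of $p_0,p_1$. The difference $\tilde p_1-\tilde p_0$ descends to a function on $E$, which may be unbounded.

\begin{lemma}\label{le:periodic}
There are a diffeomorphism $\Theta$ of $E$ isotopic to the identity, a smooth function $u:E\to\R$ and a number $T>0$ such that $p_1\circ\Theta=p_0+u$ modulo $\Z$, and $u\circ\lambda^0_T=u$ outside a compact set. In particular, $u$ is bounded.
\end{lemma}
\begin{proof}
Enlarge $N_1$ so that $N_0\subset\mathring N_1$, and let $L=\lambda^1_1(N_1)$, a compact neighborhood of $N_1$. Choose $T$ with $L\subset\lambda^0_T(N_0)$. Then choose $R>0$ so that $\lambda^1_{-R}\lambda^0_{-t}(L)\subset\mathring N_1$ for all $t\in[0,T]$. Put
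\[
a=\lambda^0_T,\qquad b=\lambda^1_R .
\]
Let $(s,t)$ run along the segments from $(0,T)$ to $(R,T)$ and from $(R,T)$ to $(R,0)$. All the corresponding embeddings $\lambda^1_{-s}\lambda^0_{-t}|_L$ have image in $\mathring N_1$. They form an isotopy from $a^{-1}|_L$ to $b^{-1}|_L$. Extend it to an isotopy of $E$ that starts at the identity and has compact support in $\mathring N_1$. Its end $k$ satisfies
\begin{equation}\label{eq:k}
ka^{-1}=b^{-1}\ \text{ on }L,\qquad k=\id\ \text{ near }\partial N_1,\qquad k(N_1)=N_1 .
\end{equation}

Each of the sequences $a^m(N_1)$ and $b^m(N_1)$, $m\geq0$, exhausts $E$, and each term lies in the interior of the next. Define
\begin{equation}\label{eq:Theta}
\Theta=\begin{cases}
\id&\text{on }N_1,\\
b^mka^{-m}&\text{on }a^m(N_1)\setminus a^{m-1}(\mathring N_1),\quad m\geq1 .
\end{cases}
\end{equation}
By \eqref{eq:k}, the two formulas that meet along $a^m(\partial N_1)$ are both equal to $b^ma^{-m}$ on a neighborhood of it. Also by \eqref{eq:k}, the $m$-th piece is mapped diffeomorphically onto $b^m(N_1)\setminus b^{m-1}(\mathring N_1)$. Thus $\Theta$ is a diffeomorphism of $E$, and $\Theta a=b\Theta$ outside $N_1$. It is isotopic to the identity by Lemma \ref{le:push}\ref{it:push1}.

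Lift the two flows and the isotopy ending at $k$ to $\widetilde E$, starting from the identity. The resulting maps $\tilde a,\tilde b,\tilde k$ commute with the deck transformations, and
\[
\tilde p_0\tilde a=\tilde p_0,\qquad\tilde p_1\tilde b=\tilde p_1 .
\]
They also satisfy the lifted form of \eqref{eq:k}. Indeed, the lift of the isotopy $\lambda^1_{-s}\lambda^0_{-t}$ that starts at $\tilde a^{-1}$ is $\tilde\lambda^1_{-s}\tilde\lambda^0_{-t}$, and it ends at $\tilde b^{-1}$. Hence \eqref{eq:Theta} defines a lift $\widetilde\Theta$ with $\widetilde\Theta\tilde a=\tilde b\widetilde\Theta$ over $E\setminus N_1$.

The function $u=\tilde p_1\widetilde\Theta-\tilde p_0$ descends to $E$. Over $E\setminus N_1$ we have
\[
u\tilde a=\tilde p_1\tilde b\widetilde\Theta-\tilde p_0\tilde a=u .\qedhere
\]
\end{proof}

\subsection{Uniqueness of thin fibrations}\label{ss:unique}

\begin{theorem}\label{thm:unique}
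Let $p_0,p_1:E\to\Sbb^1$ be homotopic thin fibrations, with $\dim E\geq6$. Then there is a diffeomorphism $\Theta$ of $E$, isotopic to the identity, such that $p_1\circ\Theta=p_0$.
\end{theorem}
\begin{proof}
The composition of a thin fibration with a diffeomorphism is a thin fibration. So, by Lemma \ref{le:periodic}, we may assume that $u=\tilde p_1-\tilde p_0$ satisfies $u(x,s+T)=u(x,s)$ for large $s$ on the collar $\partial N_0\times[0,\infty)$. Let $C=\max|u|$, fix an integer $c>C$, and define
\[
P:E\times I\to\Sbb^1,\qquad P(x,t)=p_0(x)+t\,\big(u(x)-c\big)\pmod\Z .
\]
Then $P$ restricts to $p_0$ on $E\times\{0\}$ and to $p_1$ on $E\times\{1\}$.

\smallskip
\emph{Step 1: $P$ is a fiber bundle.} We have $\partial P/\partial t<0$, so $P$ is a submersion. Its restriction to the boundary is a submersion too. For large $s$, the map $P$ is pulled back from the compact manifold $\partial N_0\times(\R/T\Z)\times I$. On that manifold choose a vector field $v$ tangent to the boundary with $dP(v)=1$. Pull it back, and use a partition of unity to obtain a field on $E\times I$ with the same two properties that is periodic for large $s$. The function $ds(v)$ is bounded on the collar, so $v$ is complete.

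Therefore $E\times I$ is the mapping torus of the time-one map $\Phi$ of $v$ on the fiber $W=P^{-1}(0)$. The boundary components of $W$ are the fibers $M_0$ of $p_0$ and $M_1$ of $p_1$. Both are preserved by $\Phi$.

\smallskip
\emph{Step 2: $W$ is a proper $h$-cobordism.} The fiber $W$ lifts diffeomorphically to the subset of $\widetilde E\times I$ given by $t=\tilde p_0/(c-u)$. Projecting this graph to $\widetilde E$, we identify
\[
W=\{x\in\widetilde E:\ \tilde p_0(x)\geq0,\ \tilde p_1(x)\leq c\},\qquad M_0=\{\tilde p_0=0\},\qquad M_1=\{\tilde p_1=c\}.
\]
Thus $W$ is a closed subset of $Y=\{0\leq\tilde p_0\leq c+C\}\cong M_0\times I$. Trivialize $\tilde p_1$ as $\widetilde E\cong M_1\times\R$. The map $(y,\tau)\mapsto(y,\min(\tau,c))$ retracts $Y$ onto $W$, because $\tilde p_0\geq c-C>0$ on $M_1$. It is proper on $Y$, since $Y$ is closed and $\tilde p_1$ is bounded on it. By Lemma \ref{le:retract}, the inclusion of $M_0$ in $W$ is a proper homotopy equivalence.

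The same argument applies to $M_1$. Take $Y=\{-C\leq\tilde p_1\leq c\}$ and the retraction $(y,\tau)\mapsto(y,\max(\tau,0))$ in a trivialization of $\tilde p_0$.

\smallskip
\emph{Step 3: straightening the monodromy.} By Theorem \ref{th:siebenmann} we may identify $W$ with $M_0\times I$. Let $\varphi=\Phi|_{M_0}$. Apply Lemma \ref{le:push}\ref{it:push2} to $(\varphi\times\id)^{-1}\circ\Phi$. It shows that $\Phi$ is isotopic to $\varphi\times\id$ relative to $M_0\times\{0\}$. Hence the mapping tori of these two maps are isomorphic over $\Sbb^1$, by an isomorphism that is the identity on the mapping torus of $\varphi$.

The mapping torus of $\varphi$ is $(E,p_0)$, so that of $\varphi\times\id$ is $(E,p_0)\times I$. We obtain a diffeomorphism $\Gamma$ of $E\times I$ that is the identity on $E\times\{0\}$ and satisfies $P(\Gamma(x,t))=p_0(x)$. Let $\Theta$ be its restriction to $E\times\{1\}$. Then $p_1\circ\Theta=p_0$. Since $E$ is thin, $\Theta$ is isotopic to the identity by Lemma \ref{le:push}\ref{it:push2}.
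\end{proof}

\subsection{The homotopy class of the fibration}\label{ss:signs}
We return to Notation \ref{not:h}, for any $n\geq1$. Let $U_f$ be the complement of $V_f$ in a small open ball, and define $U_g$ similarly. By the cone structure, shrinking the balls does not change the homotopy types. Hence $h$ induces a homotopy equivalence $U_f\to U_g$.

Let $f=f_1\cdots f_r$ be the decomposition into irreducible factors. The group $H_1(U_f;\Z)\cong\Z^r$ has as a basis the positively oriented meridians $\mu_1,\dots,\mu_r$ of the components. The smooth points of $V_f$ that $h$ sends to smooth points of $V_g$ are dense in $V_f$. At such a point both local complements are homotopy circles, generated by a meridian. So $h_*$ sends each meridian to a meridian or to its opposite. As $h_*$ is an isomorphism, we can number the meridians $\mu_i'$ of $V_g$ so that
\[
h_*\mu_i=\eta_i\,\mu_i',\qquad\eta_i\in\{1,-1\}.
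\]

\begin{definition}
The homeomorphism $h$ is \emph{coherent}, with \emph{sign} $\eta$, if $\eta_i=\eta$ for all $i$.
\end{definition}

The maps $f/|f|$ and $g/|g|$ have degree one on every meridian. Hence $h$ is coherent with sign $\eta$ exactly when $(g/|g|)\circ h$ is homotopic to $(f/|f|)^\eta$ on $U_f$. This is automatic if $V_f$ is irreducible, or if $g\circ h=f$. We now show that it can fail only for special germs. Denote by $F_{f,x}$ the Milnor fiber of $f$ at a point $x\in V_f$.

\begin{definition}\label{def:separable}
The germ $V_f$ is \emph{separable} if it is the union of two non-empty hypersurface germs $V_+$ and $V_-$, without common component, such that $\chi(F_{f,x})=0$ for every $x\in V_+\cap V_-$ near the origin.
\end{definition}

A separable germ is reducible and has $\chi(F_f)=0$.

\begin{proposition}\label{pr:coherent}
If $V_f$ is not separable, then $h$ is coherent.
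\end{proposition}
\begin{proof}
Let $V_\pm$ be the union of the components with $\eta_i=\pm1$. It suffices to show that, if $\chi(F_{f,x})\neq0$, then all components through $x$ have the same sign. A meridian of a local branch at $x$ is a meridian of the component containing that branch. Hence the signs can be read from the germ of $h$ at $x$, and we may assume $x=0$.

Let $\pi:Y\to\mathring B_\epsilon$ be an embedded resolution of $V_f$ that is an isomorphism over $U_f$, and such that $\pi^{-1}(0)$ is a divisor. For a component $D$ of the simple normal crossing divisor $\pi^{-1}(V_f)$, let $D^\circ$ be the set of its points that lie on no other component. Put $m_D=(\ord_Df_1,\dots,\ord_Df_r)$, a non-zero vector. If $D\subset\pi^{-1}(0)$, all entries of $m_D$ are positive. In the fraction field of
\[
\Lambda=\C[H_1(U_f;\Z)]=\C[t_1^{\pm1},\dots,t_r^{\pm1}]
\]
consider Sabbah's zeta function \cite{Sab},
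\[
\zeta_f=\prod_{D\subset\pi^{-1}(0)}(t^{m_D}-1)^{\chi(D^\circ)} .
\]

We recall why it is a homotopy invariant up to units of $\Lambda$. Let $q\in\Lambda$ be a prime element. Let $\mathcal L$ be the tautological rank one local system on $U_f$ over the discrete valuation ring $\Lambda_{(q)}$, and let $j:U_f\to Y$ be the inclusion. By proper base change,
\[
H^*(U_f;\mathcal L)=\mathbb H^*(\pi^{-1}(0);Rj_*\mathcal L).
\]
At a point lying on exactly the components $D_1,\dots,D_l$, the stalk of $Rj_*\mathcal L$ is the Koszul complex of the non-zero elements $t^{m_{D_i}}-1$. Its cohomology has finite length. The alternating sum of the lengths is $0$ if $l\geq2$, and it is $-\ord_q(t^{m_{D_1}}-1)$ if $l=1$. Adding over the strata of $\pi^{-1}(0)$ gives
\[
\ord_q\zeta_f=\sum_i(-1)^{i+1}\length H^i(U_f;\mathcal L).
\]
Therefore the ring isomorphism $t_i\mapsto t_i^{\eta_i}$ induced by $h$ sends $\zeta_f$ to $\zeta_g$, up to a unit.

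By A'Campo's formula \cite{AC}, the rational function $\zeta_f(t,\dots,t)$ has degree $\chi(F_f)\neq0$. It is finite and non-zero at $t=0$, so it is not a constant multiple of a power of $t$. Hence $\zeta_f$ is not a unit of $\Lambda$, and some prime occurs in it with non-zero exponent.

Every prime occurring in $\zeta_f$ or in $\zeta_g$ has the form $t^m-\omega$, where $\omega$ is a root of unity and $m$ is a primitive vector with positive entries. Two binomials $t^m-\omega$ and $t^{m'}-\omega'$ can differ by a unit only if $m=\pm m'$. We conclude that $(\eta_1m_1,\dots,\eta_rm_r)=\pm m'$ for two vectors $m,m'$ with positive entries. Thus all the $\eta_i$ are equal.
\end{proof}

\section{Main theorem}\label{s:main}

We keep Notation \ref{not:h}.

\begin{theorem}\label{thm:main}
Let $n\geq3$, and suppose that $h$ is coherent with sign $\eta$. Then there is a diffeomorphism $\Psi:E_f\to E_g$ with
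\[
\phi_g\circ\Psi=\phi_f^{\,\eta}.
\]
On each compact subset of $E_f$ it agrees with a diffeomorphism of $\Sbb$ isotopic to $O$.

The hypothesis on $h$ holds whenever $V_f$ is not separable, in particular if $V_f$ is irreducible or $\chi(F_f)\neq0$.
\end{theorem}
\begin{proof}
Let $\Psi_0:E_f\to E_g$ be the diffeomorphism of Proposition \ref{pr:complement}. By Lemma \ref{le:milnorthin}, $p_0=\phi_f^{\,\eta}$ and $p_1=\phi_g\circ\Psi_0$ are thin fibrations of $E_f$. They are homotopic because $h$ is coherent. Let $\Theta$ be given by Theorem \ref{thm:unique}, and put $\Psi=\Psi_0\circ\Theta$. Then $\phi_g\circ\Psi=\phi_f^{\,\eta}$. Since $\Psi$ is isotopic to $\Psi_0$, it is unknotted, and Remark \ref{re:unknotted} applies. The last assertion is Proposition \ref{pr:coherent}.
\end{proof}

\begin{remark}
The fiber is oriented by the orientations of $\Sbb$ and $\Sbb^1$. So $\Psi:M_f\to M_g$ has degree $\eta\deg h$, and for even $n$ the signatures satisfy $\sigma(F_g)=\eta\deg(h)\,\sigma(F_f)$. If $\eta=\deg h=1$, then $\Psi$ also identifies the isotopy classes of the geometric monodromies and the Seifert pairings.
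\end{remark}

We now turn to the compact fiber $F_f\subset\Sbb$. Its boundary is the smooth fibered link $f^{-1}(\delta)\cap\Sbb_\epsilon$.

\begin{theorem}\label{thm:compact}
Let $n\geq3$, and suppose that $h$ is coherent with sign $\eta$.
\begin{enumerate}[label=(\roman*)]
\item\label{it:c1} The manifold $F_g$ is diffeomorphic to the union of $F_f$ with an $h$-cobordism from $\partial F_f$ to $\partial F_g$.
\item\label{it:c2} If $\Wh(\pi_1F_f)=0$, then a diffeomorphism of $\Sbb$ isotopic to $O$ carries $F_f$ onto $F_g$.
\item\label{it:c3} If $F_f$ is simply connected, this diffeomorphism can be chosen to restrict to an isomorphism of bundles $(N_f,\phi_f^{\,\eta})\to(N_g,\phi_g)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\Psi$ be as in Theorem \ref{thm:main}. Compose it with $\lambda_{-t}$, where $t$ is large and $\lambda$ is an expanding flow of $E_g$ that preserves $\phi_g$. We may then assume $\Psi(N_f)\subset\mathring N_g$. Put $F'=\Psi(F_f)$, $W=F_g\setminus\mathring F'$ and $G=\pi_1(F_g)$.

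Both $F'$ and $F_g$ are deformation retracts of $M_g$, so $F'\hookrightarrow F_g$ is a homotopy equivalence. Since $F'$ is thin, $F_g$ is obtained from $W$ by attaching handles of index at least $3$. So $W$ is connected and $\pi_1(W)\cong G$. Together with \eqref{eq:pipi}, this shows that the inclusions of $\partial F'$ and $\partial F_g$ in $W$ are isomorphisms on $\pi_1$. By excision,
\[
H_*(W,\partial F';\Z[G])\cong H_*(F_g,F';\Z[G])=0 .
\]
Hence $\partial F'\hookrightarrow W$ is a homotopy equivalence. By Poincar\'e--Lefschetz duality, so is $\partial F_g\hookrightarrow W$. This proves \ref{it:c1}.

Suppose that $\Wh(G)=0$. As $\dim W=2n\geq6$, the $s$-cobordism theorem \cite{Ker} gives $W\cong\partial F'\times I$. Stretching $F'$ across this collar is an isotopy from $\Psi|_{F_f}$ to a diffeomorphism onto $F_g$. The embedding $\Psi|_{F_f}$ is isotopic in $\Sbb$ to $O|_{F_f}$. So \ref{it:c2} follows by isotopy extension.

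Finally, suppose that $G$ is trivial. The map $\phi_g$ makes $Z=N_g\setminus\Psi(\mathring N_f)$ a bundle over $\Sbb^1$ with fiber $W\cong\partial F'\times I$. The closed manifold $\partial F'$ is simply connected and has dimension $2n-1\geq5$. By Cerf's theorem \cite{Cer}, every diffeomorphism of $\partial F'\times I$ that is the identity on $\partial F'\times\{0\}$ is isotopic to the identity relative to that end. As in Step 3 of the proof of Theorem \ref{thm:unique}, it follows that $Z\cong\Psi(\partial N_f)\times I$ over $\Sbb^1$. We can therefore stretch $\Psi(N_f)$ onto $N_g$ along the fibers. Extending this isotopy to $\Sbb$ proves \ref{it:c3}.
\end{proof}

\begin{corollary}\label{cor:nc}
Let $n\geq3$. Assume that $V_f$ has at most normal crossing singularities outside a subset of dimension at most $n-2$.
\begin{enumerate}[label=(\roman*)]
\item If $V_f$ is irreducible, then a diffeomorphism of $\Sbb$ carries $(N_f,\phi_f^{\pm1})$ onto $(N_g,\phi_g)$. In particular it carries $(F_f,\partial F_f)$ onto $(F_g,\partial F_g)$.
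\item If $V_f$ is reducible and $h$ is coherent, then a diffeomorphism of $\Sbb$ carries $F_f$ onto $F_g$.
\end{enumerate}
\end{corollary}
\begin{proof}
By the theorem of L\^e and Saito \cite{LS}, the hypothesis implies $\pi_1(F_f)\cong\Z^{r-1}$, where $r$ is the number of components of $V_f$. Free abelian groups have trivial Whitehead group \cite{BHS}. Now apply Theorem \ref{thm:compact}.
\end{proof}

After one suspension, the condition on the fundamental group disappears and surfaces are included. The first step of the next proof is a version for singular links of the cyclic suspension of knots, cf. \cite{KN}.

\begin{corollary}\label{cor:suspension}
Let $n\geq2$ and $k\geq2$, and suppose that $h$ is coherent. Then the conclusion of Corollary \ref{cor:nc}(i) holds for the germs $f(z)+w^k$ and $g(z)+w^k$ on $\C^{n+2}$.
\end{corollary}
\begin{proof}
The hypersurface $\{f+w^k=0\}$ has dimension $n+1\geq3$. Its singular locus is $\operatorname{Sing}(V_f)\times\{0\}$, of dimension at most $n-1$. So it is normal, hence irreducible. By Corollary \ref{cor:nc}, it is enough to find an ambient homeomorphism onto $\{g+w^k=0\}$.

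Suppose first that $\eta=1$. Then $g\circ h=f\,e^{v}$ for a continuous function $v:U_f\to\C$. For $z\in U_f$ put
\[
\rho_0=|f(z)|^{1/k},\qquad\rho_1=|g(h(z))|^{1/k},\qquad c(z)=2\max(\rho_0,\rho_1).
\]
Let $\sigma_z$ be the homeomorphism of $[0,\infty)$ that sends $\rho_0$ to $\rho_1$, is the identity on $[c(z),\infty)$, and is affine on $[0,\rho_0]$ and on $[\rho_0,c(z)]$. Let $\beta_z$ be equal to $\operatorname{Im}v(z)/k$ on $[0,c(z)/2]$, zero on $[c(z),\infty)$, and affine in between. Define a homeomorphism of $\C$ by
\[
\kappa_z(\rho e^{i\theta})=\sigma_z(\rho)\,e^{i(\theta+\beta_z(\rho))}.
\]
On the circle $|w|=\rho_0$ it is multiplication by $e^{v(z)/k}$. Thus it maps the $k$-th roots of $-f(z)$ onto those of $-g(h(z))$. For $z\in V_f$ put $\kappa_z=\id$.

We have $|\kappa_z(w)-w|\leq2c(z)$, and $c(z)$ tends to $0$ as $z$ approaches $V_f$. Hence $H(z,w)=(h(z),\kappa_z(w))$ is continuous. It is injective, so it is a germ of homeomorphism by invariance of domain. By construction it matches the two hypersurfaces. If $\eta=-1$, write $g\circ h=\bar f e^v$ and use $\kappa_z(\bar w)$ instead.
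\end{proof}

\section{Examples}\label{s:ex}

We show how the hypotheses apply to some familiar classes, always with $n\geq3$. Table \ref{tab} gives a summary.

\begin{table}[ht]
\begin{tabular}{lll}\hline
Germ $V_f$ & $\pi_1(F_f)$ & Determined up to diffeomorphism\\ \hline
normal & trivial & fibration with compact fiber\\
image of a finitely determined germ & trivial & fibration with compact fiber\\
$r\geq n+2$ generic hyperplanes & $\Z^{r-1}$ & open fibration, compact fiber\\
irreducible, or $\chi(F_f)\neq0$ & no condition & open fibration\\
reduced & no condition & link complement\\ \hline
\end{tabular}
\medskip
\caption{What the embedded topological type is shown to determine.}\label{tab}
\end{table}

\begin{example}[Parametrized hypersurfaces]
A finitely determined germ $(\C^n,0)\to(\C^{n+1},0)$ is stable away from the origin. Its non-immersive points have codimension two, and away from their image the branches cross normally. The image is irreducible, so Corollary \ref{cor:nc}(i) applies. For the higher-dimensional analogues of the surfaces of \cite{PT,GCP}, the whole compact Milnor fibration is thus a topological invariant, together with its embedding in the sphere.
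\end{example}

\begin{example}[Arrangements]
Let $f$ define $r$ hyperplanes through the origin. Then $F_f$ is homotopy equivalent to an $r$-fold cover of the complement of the projectivized arrangement. That complement has non-zero Euler characteristic exactly when the arrangement is essential and indecomposable \cite{Cra}. Theorem \ref{thm:main} applies to all such arrangements, and the second germ $g$ is not assumed to define an arrangement. For $r\geq n+2$ generic hyperplanes, Corollary \ref{cor:nc}(ii) applies as well.
\end{example}

\begin{example}[Separable germs]
Let $f(x,y)=f_1(x)f_2(y)$, where $f_1$ and $f_2$ are reduced germs in disjoint sets of variables. Let $g(x,y)=f_1(x)\overline{f_2(\bar y)}$. The homeomorphism $h(x,y)=(x,\bar y)$ sends $V_f$ to $V_g$ and is not coherent. So the hypothesis in Proposition \ref{pr:coherent} cannot simply be dropped. Here $h$ does not respect the homotopy classes of the two fibrations, and our method says nothing about their fibers.
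\end{example}

\begin{example}[A non-zero Whitehead group]
Degtyarev and Oka describe an irreducible plane sextic whose complement has fundamental group $\mathbb D_{14}\times\Z/3$, where $\mathbb D_{14}$ is dihedral of order $14$ \cite{DO}. Regard its homogeneous equation $f$ as a germ on $\C^4$ that does not depend on the last variable. Then $\pi_1(F_f)$ is the commutator subgroup $\Z/7$, and $\Wh(\Z/7)\cong\Z^2$. Theorem \ref{thm:main} and Theorem \ref{thm:compact}\ref{it:c1} apply to $f$, but Theorem \ref{thm:compact}\ref{it:c2} does not.

Thinness alone cannot remove this last obstruction. By Milnor \cite{Mil61}, the thin manifolds $L(7,1)\times B^4$ and $L(7,2)\times B^4$ have diffeomorphic interiors and are not diffeomorphic. We do not know whether the same phenomenon occurs for the Milnor fibers of two ambient-homeomorphic irreducible hypersurfaces.
\end{example}

\end{document}
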